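# Group Factorizations for the Drinfel'd–Sokolov Hierarchies

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sattinger and Szmigielski obtained the Gel'fand–Dikii flows from a Riemann–Hilbert factorization whose negative factors do not form a group when the order exceeds 3. Terng and Uhlenbeck restored the group property for $\mathfrak{sl}_n$ by passing to a complex gauge. We determine all affine Lie algebras whose standard KdV hierarchy comes, in some Drinfel'd–Sokolov gauge, from a factorization into two subgroups. This happens for every classical type, twisted or untwisted, and for $G_2^{(1)}$. It is impossible for $E_6^{(1)},E_7^{(1)},E_8^{(1)},F_4^{(1)},E_6^{(2)}$ and $D_4^{(3)}$. The factorizations can always be chosen real. For three infinite series and for $G_2^{(1)}$ we list all of them.

## 1. The Drinfel'd–Sokolov hierarchies

The Gel'fand–Dikii flows [GD] are the Lax equations $\dot L=[L_+^{k/n},L]$ for $L=\partial^n+u_2\partial^{n-2}+\dots+u_n$. Drinfel'd and Sokolov [DS] rewrote them as flows of a first order operator
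$$\mathcal L=\partial-\Lambda-q(x),$$
and in this form extended them to every affine Lie algebra. The potential $q$ takes values in a linear space $V$, called the gauge. Different gauges give the same flows up to a differential polynomial change of variables. For $\mathfrak{sl}_n$ the companion matrices are one choice.

The dressing method [ZS] constructs solutions by factoring a loop as $m_-^{-1}m_+$. When both factors range over groups, the Lax pair is obtained by projecting along a subalgebra, as in the Adler–Kostant–Symes scheme. Sattinger and Szmigielski [SS] studied three factorizations for $\mathfrak{sl}_n$. Those leading to the modified and potential flows are group factorizations. The third leads to the Gel'fand–Dikii flows in the companion gauge, and they proved that it is a group factorization only for $n=2,3$. A Lie algebra decomposition for another first order form of $L$ is due to Schilling [Sch].

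Terng and Uhlenbeck [TU1], [TU2] found a group factorization for every $n$, and proved that its flows are equivalent to the Gel'fand–Dikii flows. Their gauge is spanned by the powers of a nilpotent matrix with entries $(1-\alpha^k)/(1-\alpha)$, where $\alpha=e^{2\pi i/n}$. It is not real for $n\ge3$. This is the closest earlier work, and we know of no counterpart, and no obstruction, for the other affine algebras. There the flows are constructed on a larger space and then reduced by a gauge group.

We settle the question for all affine types (Theorem 2.2.1). A gauge with a group factorization exists unless the type is
$$E_6^{(1)},\quad E_7^{(1)},\quad E_8^{(1)},\quad F_4^{(1)},\quad E_6^{(2)},\quad D_4^{(3)}. \tag{1.1}$$
When one exists it can be taken real. In particular, the real Gel'fand–Dikii flows of every order come from a real group factorization, which we write down. In the six cases (1.1) no subgroup produces potentials in a gauge, even to first order near the identity.

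Throughout, the hierarchy is the one attached to the standard vertex of the affine diagram, and the positive factor is the usual group of entire loops. Other vertices are not treated.

The proofs use the orbits of the Coxeter element introduced by Kostant [Ko]. Their projections to the Coxeter plane are familiar from affine Toda theory, where the radii are the particle masses [F], [FLO] and triangles of roots give the couplings [D1]. The observation that such triangles occur in mirror pairs is Dorey's [D2].

In §2 we reduce the problem to conditions on a flag in the Cartan subalgebra. In §3 we construct the flags, and in §4 we exclude the types (1.1). In §5 we pass to loop groups and obtain the flows.

## 2. Algebraic structure

### 2.1 Loop algebras and gauges

Let $\mathfrak g$ be a complex simple Lie algebra and $\tau$ a diagram automorphism of order $\kappa\in\{1,2,3\}$. Let $\mathfrak g^{(j)}$ be the eigenspace of $\tau$ for $e^{2\pi ij/\kappa}$. Put
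$$\mathfrak L=\Big\{\sum_{j\le j_0}x_j\lambda^j:\ x_j\in\mathfrak g^{(j)}\Big\},$$
and let $\mathfrak L_+$ be the subalgebra of polynomials in $\lambda$.

Let $\mathfrak g^{(0)}$ have rank $r$, Cartan subalgebra $\mathfrak h$ and Chevalley generators $e_i,f_i$. The $f_i$ generate a nilpotent subalgebra $\mathfrak n$. By *exponents* we mean those of $\mathfrak g^{(0)}$. Choose a lowest weight vector $y\in\mathfrak g^{(1)}$ and set
$$e=e_1+\dots+e_r,\qquad e_0=\lambda y,\qquad \Lambda=e+e_0,\qquad \delta=\operatorname{ad}\Lambda .$$
For $\mathfrak{sl}_n$, $\Lambda$ is the matrix $J_\lambda=\sum e_{j,j+1}+\lambda e_{n1}$. When $\kappa\le2$, "real" refers to the split real form, with $y$ chosen real.

Integer subscripts on subspaces of $\mathfrak L$ refer to the principal grading, in which $e_0,\dots,e_r$ have degree 1. Then
$$\mathfrak L_0=\mathfrak h,\qquad \mathfrak L_+=\mathfrak n\oplus\bigoplus_{j\ge0}\mathfrak L_j .$$

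We use two standard facts ([Ko]; [K], Chapters 8 and 14). Let $H=\deg\lambda^\kappa$ and $\omega=e^{2\pi i/H}$.

- Evaluation at $\lambda=1$ maps $\mathfrak L_j$ isomorphically onto the $\omega^j$-eigenspace of an automorphism $\sigma$ of $\mathfrak g$ of order $H$.
- The element $\Lambda_1=e+y$ is regular semisimple.

It follows that $\mathfrak L=\mathfrak s\oplus\mathfrak m$, where $\mathfrak s=\ker\delta$ is commutative and $\delta$ is bijective on $\mathfrak m=\operatorname{im}\delta$. Also $\mathfrak m_0=\mathfrak h$. For $k\ge1$ the map $\delta^k:\mathfrak L_{-k}\to\mathfrak h$ is onto, with kernel $\mathfrak s_{-k}$. Negative powers of $\delta$ are taken on $\mathfrak m$.

A *gauge* is a graded subspace $V\subset\mathfrak n$ with
$$\mathfrak n_{-k}=V_{-k}\oplus[e,\mathfrak n_{-k-1}],\qquad k\ge1. \tag{2.1.1}$$
The dimension of $V_{-k}$ is the multiplicity of $k$ as an exponent.

For $q(x)\in V$ there is a formal wave function $m(x)\in\exp\mathfrak L_{<0}$ with $\mathcal L=m(\partial-\Lambda)m^{-1}$. For homogeneous $p\in\mathfrak s$ of positive degree, the Drinfel'd–Sokolov flow is
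$$\partial_t\mathcal L=[(mpm^{-1})_++\theta,\mathcal L]. \tag{2.1.2}$$
Here $(\ )_+$ is the polynomial part in $\lambda$, and $\theta(x)\in\mathfrak n$ is chosen so that the right side lies in $V$ [DS].

If a nonzero $\theta$ has leading term $\theta_{-k}$, then $[\theta,\mathcal L]$ has leading term $[e,\theta_{-k}]\notin V$. So $\theta$ is unique. For the same reason, no nontrivial gauge transformation with values in $\exp\mathfrak n$ relates two potentials in $V$.

### 2.2 Lie algebra decompositions

A *splitting* is a subalgebra $\mathfrak l$ such that $\mathfrak L=\mathfrak L_+\oplus\mathfrak l$ and $\mathfrak l$ contains all elements of sufficiently negative degree. It need not be graded. Let $P$ be the projection onto $\mathfrak L_+$ along $\mathfrak l$.

Dressing by an element $m$ of the corresponding group produces the potential
$$q=P(m\Lambda m^{-1})-\Lambda$$
(see §5.2). If this always lies in a gauge $V$, then differentiation at $m=I$ gives
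$$[\Lambda,\mathfrak l]\subset V+\mathfrak l .$$
When this inclusion holds we say that $\mathfrak l$ is *tangent* to $V$. We call $V$ a *group gauge* if some splitting tangent to $V$ also satisfies
$$[\mathfrak l,V]\subset V+\mathfrak l .$$
In that case $\Lambda+V+\mathfrak l$ is invariant under $\exp\mathfrak l$, so $q$ does lie in $V$.

**2.2.1 Theorem.** *The following are equivalent.*

1. *$\mathfrak L$ has a group gauge.*
2. *Some splitting of $\mathfrak L$ is tangent to some gauge.*
3. *The type of $\mathfrak L$ is not in the list* (1.1).

*When these hold, the group gauge and its splitting can be chosen real.*

Clearly 1 implies 2. The other implications are proved in §3 and §4.

Put $Q_k=\delta^k\mathfrak n_{-k}\subset\mathfrak h$. By a *flag* we mean an increasing sequence of subspaces $W_k$ with $\mathfrak h=W_k\oplus Q_k$ for all $k\ge1$.

**2.2.2 Lemma.** *The formula $W_k=\sum_{j<k}\delta^jV_{-j}$ is a bijection from gauges to flags, and $\dim W_k$ is the number of exponents less than $k$. The space*
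$$\mathfrak l_V=\prod_{k\ge1}\big(\mathfrak s_{-k}\oplus\delta^{-k}W_k\big)$$
*is complementary to $\mathfrak L_+$. Moreover*
$$(V+\mathfrak l_V)_{-k}=\mathfrak s_{-k}\oplus\delta^{-k}W_{k+1},\qquad [\Lambda,\mathfrak l_V]\subset V+\mathfrak l_V .$$

*Proof.* Since $[e_0,\mathfrak n]=0$, we have $\delta^k=(\operatorname{ad}e)^k$ on $\mathfrak n_{-k}$. By the representation theory of $\mathfrak{sl}_2$ this map is injective, and $Q_1=\mathfrak h$. Thus (2.1.1) says that $Q_k=\delta^kV_{-k}\oplus Q_{k+1}$. This gives the bijection, whose inverse is determined by $\delta^kV_{-k}=W_{k+1}\cap Q_k$.

Pulling back $\mathfrak h=W_k\oplus Q_k$ by $\delta^k$ gives $\mathfrak L_{-k}=(\mathfrak l_V)_{-k}\oplus\mathfrak n_{-k}$. The last two assertions follow from $W_{k+1}=W_k\oplus\delta^kV_{-k}$. ∎

For $c,c'\in\mathfrak h$, $p\in\mathfrak s_{-j}$ and $j,k\ge1$, define elements of $\mathfrak h$ by
$$T_pc=\delta^j[p,c],\qquad \langle c,c'\rangle_{jk}=\delta^{j+k}[\delta^{-j}c,\delta^{-k}c'] .$$

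**2.2.3 Theorem.** *Let $V$ be a gauge with flag $W$.*

(i) *A splitting tangent to $V$ must equal $\mathfrak l_V$.*

(ii) *$\mathfrak l_V$ is a subalgebra if and only if, for all $j,k\ge1$ and $p\in\mathfrak s_{-j}$,*
$$T_pW_k\subset W_{j+k},\qquad \langle W_j,W_k\rangle_{jk}\subset W_{j+k}. \tag{2.2.4}$$

(iii) *If in addition $\langle W_j,W_{k+1}\rangle_{jk}\subset W_{j+k+1}$ for all $j,k\ge1$, then $V$ is a group gauge.*

*Proof.* Let $\mathfrak l$ be tangent to $V$. For large $N$ the quotient $\mathfrak l/\mathfrak L_{\le-N}$ is finite dimensional, so the degrees occurring in $\mathfrak l$ are bounded above.

Given $x=x_0\in\mathfrak l$, write $\delta x_j=v_j+x_{j+1}$ with $v_j\in V$ and $x_{j+1}\in\mathfrak l$. Let $\pi$ be the projection onto $\mathfrak m$ along $\mathfrak s$. The degree of $\delta^{-j}\pi x_j$ tends to $-\infty$, so
$$\pi x=\sum_{j\ge0}\delta^{-j-1}\pi v_j\in\mathfrak l_V .$$
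Hence $x\in\mathfrak s_{>0}+\mathfrak l_V$.

Suppose the component of $x$ in $\mathfrak s_{>0}$ is nonzero, with leading term $p$. Choose a homogeneous $x'$ with $[p,x']\ne0$, of degree so negative that $x'\in\mathfrak l$. The value of $p$ at $\lambda=1$ is semisimple, so $(\operatorname{ad}p)^ix'\neq0$ for all $i$. These are the leading terms of $(\operatorname{ad}x)^ix'\in\mathfrak l$, and their degrees are unbounded. This contradiction shows that $\mathfrak l\subset\mathfrak l_V$. Both spaces are complements of $\mathfrak L_+$, so they are equal.

Since $\mathfrak s$ is commutative and $\operatorname{ad}p$ commutes with $\delta$, parts (ii) and (iii) follow from Lemma 2.2.2 on applying $\delta^{j+k}$ to the brackets of degree $-j-k$. ∎

For the companion gauge, $\mathfrak l_V$ is the space $\mathfrak g_3^-$ of [SS], which is not a subalgebra for $n\ge4$. By (i), no other splitting can replace it in that gauge.

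### 2.3 Coxeter orbits

Let $\mathfrak t$ be the centralizer of $\Lambda_1$ in $\mathfrak g$. It is a Cartan subalgebra; let $\Delta$ be its root system. Put $z_\beta=\beta(\Lambda_1)\ne0$ for $\beta\in\Delta$.

The automorphism $\sigma$ induces an isometry $w$ of $\Delta$, with $z_{w\beta}=\omega^{-1}z_\beta$. So each orbit $O$ of $w$ has $H$ elements, and $\beta\mapsto z_\beta$ is injective on $O$. The common value $R_O=|z_\beta|$ is the *radius* of $O$.

Choose root vectors with $\sigma X_\beta=X_{w\beta}$. The fixed space of $\sigma$ is $\mathfrak h$, and $\mathfrak h\cap\mathfrak t=0$. Therefore the vectors
$$c^O=\sum_{\beta\in O}X_\beta$$
form a basis of $\mathfrak h$, and there are $r$ orbits. The value of $\delta^jc^O$ at $\lambda=1$ is $\sum z_\beta^jX_\beta$. Each $T_p$ is diagonal in this basis:
$$T_pc^O=\beta(p|_{\lambda=1})\,z_\beta^{\,j}\,c^O,\qquad p\in\mathfrak s_{-j},\quad \beta\in O. \tag{2.3.1}$$

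Let $\alpha_i,\alpha_i^\vee,f_i$, for $0\le i\le r$, be the simple roots, coroots and negative generators of $\mathfrak L$. The space $\mathfrak s_{-1}$ is spanned by $\bar\Lambda=\sum b_if_i$, where the $b_i$ are positive integers with $\sum b_i\alpha_i^\vee=0$. Put $T=T_{\bar\Lambda}$, so that
$$Tc=\sum_{i=0}^r b_i\alpha_i(c)\alpha_i^\vee .$$

**2.3.2 Lemma.** *The eigenvalue of $T$ on $c^O$ is a fixed positive multiple of $R_O^2$. If the affine diagram is a path, the radii are distinct.*

*Proof.* The $\omega^{-1}$-eigenspace of $\sigma$ in $\mathfrak t$ is spanned by $\bar\Lambda|_{\lambda=1}$. It also contains the complex conjugate of $\Lambda_1$ with respect to the real span of the coroots of $\Delta$. So (2.3.1) gives a fixed multiple of $|z_\beta|^2$. The factor is positive because $\operatorname{tr}T=2\sum b_i$.

For a path, the eigenvalue equation is a three-term recursion for the numbers $\alpha_i(c)$. It determines them from the value at one end, so the eigenspaces are lines. ∎

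We say that $O+O'$ *meets* $O''$ if $\beta+\beta'\in O''$ for some $\beta\in O$ and $\beta'\in O'$.

**2.3.3 Lemma.** *If $O+O'$ does not meet $O''$, the coefficient of $c^{O''}$ in $\langle c^O,c^{O'}\rangle_{jk}$ is zero. If it does, there is a nondegenerate triangle with sides $R_O,R_{O'},R_{O''}$, and the coefficient is*
$$K\Big(\frac{R_{O''}}{R_O}\Big)^j\Big(\frac{R_{O''}}{R_{O'}}\Big)^k\sin(j\vartheta-k\vartheta').$$
*Here $K\neq0$ is independent of $j$ and $k$, and $\vartheta,\vartheta'$ are the angles that the first two sides make with the third.*

*Proof.* Fix $\gamma\in O''$, and write $[X_\beta,X_{\beta'}]=C_{\beta\beta'}X_\gamma$. The coefficient is
$$\sum C_{\beta\beta'}(z_\gamma/z_\beta)^j(z_\gamma/z_{\beta'})^k,$$
summed over $\beta\in O$ and $\beta'\in O'$ with $\beta+\beta'=\gamma$.

The point $z_\beta$ lies on the two circles $|z|=R_O$ and $|z-z_\gamma|=R_{O'}$. So there are at most two terms. If there are two, they are mirror images in the line $\mathbb Rz_\gamma$. Since $[c^O,c^{O'}]=0$, we have $\sum C_{\beta\beta'}=0$. Thus there are either no terms, or two terms with opposite nonzero constants. This gives the formula. ∎

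Suppose $O+O'$ meets $O''$. The lemma has two consequences that we use repeatedly.

(a) The coefficient cannot vanish at both $(j,k)$ and $(j,k+1)$.

(b) If $O=O'$, then $\vartheta=\vartheta'$, and the coefficient does not vanish at $(2,3)$.

## 3. Construction of group gauges

### 3.1 The defining representation

We first consider the following types.

| type | $A_r^{(1)}$ | $C_r^{(1)}$ | $A_{2r}^{(2)}$ | $D_{r+1}^{(2)}$ | $B_r^{(1)}$ | $A_{2r-1}^{(2)}$ |
|---|---|---|---|---|---|---|
| $\mathfrak g$ | $\mathfrak{sl}_{r+1}$ | $\mathfrak{sp}_{2r}$ | $\mathfrak{sl}_{2r+1}$ | $\mathfrak{so}_{2r+2}$ | $\mathfrak{so}_{2r+1}$ | $\mathfrak{sl}_{2r}$ |
| $d$ | $r+1$ | $2r$ | $2r+1$ | $2r+2$ | $2r$ | $2r-1$ |

The defining representation has a basis $v_0,v_1,\dots$ in which $\mathfrak n_{-k}$ sends $v_j$ to a multiple of $v_{j-k}$, and to zero if $j<k$.

In the first four cases the dimension is $d$, and $\Lambda_1$ acts by
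$$v_0\mapsto v_1\mapsto\dots\mapsto v_{d-1}\mapsto b\,v_0 .$$
For $D_{r+1}^{(2)}$, the last basis vector is the one annihilated by $\mathfrak g^{(0)}$.

In the last two cases the dimension is $d+1$, and $y$ sends $v_{d-1}$ and $v_d$ to multiples of $v_0$ and $v_1$. So $\Lambda_1$ acts by
$$v_0\mapsto v_1\mapsto\dots\mapsto v_{d-1}\mapsto v_d+b'v_0\mapsto b\,v_1 .$$
In all cases $b\ne0$, since $\Lambda_1$ is not nilpotent.

The image $U$ of $\Lambda_1$ therefore has dimension $d$. It has a cyclic vector $u$, equal to $v_0$ in the first four cases and to $v_1$ in the last two. In the last two cases $v_0\notin U$.

The eigenvalues of $\Lambda_1$ on $U$ are $\mu\zeta^t$, where $\zeta=e^{2\pi i/d}$ and $t\in\mathbb Z_d$. Let $\epsilon_t$ be the corresponding weights of $\mathfrak t$. In the last two cases let $\epsilon_*$ be the weight on $\ker\Lambda_1$. Define
$$\Delta_a=\{\epsilon_s-\epsilon_t\in\Delta:\ s-t\equiv\pm a\}\quad(1\le a\le d/2),\qquad \Delta_*=\{\pm(\epsilon_t-\epsilon_*)\}.$$

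These sets are stable under $w$. Indeed, $w$ permutes the weights up to sign, $\epsilon_*$ is the only weight vanishing at $\Lambda_1$, and the radii $2|\mu|\sin(\pi a/d)$ are distinct. Let $\mathfrak h^a$ and $\mathfrak h^*$ be the spans of the $c^O$ with $O\subset\Delta_a$ and $O\subset\Delta_*$.

In the eigenbasis of $\Lambda_1$, a root vector for $\Delta_a$ has entries only in places $(s,t)$ with $s-t\equiv\pm a$. Hence, for all $j$ and $k$,
$$\langle\mathfrak h^a,\mathfrak h^b\rangle_{jk}\subset\sum_{c\,\equiv\,\pm a\pm b}\mathfrak h^c\subset\sum_{c\le a+b}\mathfrak h^c . \tag{3.1.1}$$

**3.1.2 Lemma.** *Let $S$ be a set of $i$ integers in $[1,d/2]$, with $k=2i+1\le d$. Then $\sum_{a\in S}\mathfrak h^a$ meets $Q_k$ only in $0$.*

*Proof.* Let $x\in\mathfrak n_{-k}$ and $\delta^kx\in\sum_{a\in S}\mathfrak h^a$. Then $x$ lies in the span of $\mathfrak t$ and the root vectors for $\Delta_a$, $a\in S$. So $x$ preserves $U$ and $\ker\Lambda_1$, and each row of its matrix $(x_{st})$ on $U$ has at most $k$ nonzero entries.

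We have $x\Lambda_1^ju=0$ for $0\le j<k$. This is immediate in the first four cases. In the last two, this vector lies in $\mathbb Cv_0\cap U=0$.

The coordinates $u_t$ of the cyclic vector $u$ in the eigenbasis are all nonzero. For each row $s$ we obtain
$$\sum_t x_{st}u_t\zeta^{tj}=0,\qquad 0\le j<k .$$
This is a Vandermonde system in at most $k$ unknowns, so $x$ vanishes on $U$. Since $x$ is nilpotent, it also vanishes on the line $\ker\Lambda_1$ when that is present. ∎

### 3.2 Five series

For the last five types in the table, the exponents are $1,3,\dots,2r-1$. In particular $Q_{2i}=Q_{2i+1}$.

The nonempty sets above are $\Delta_1,\dots,\Delta_r$ for $C_r^{(1)},A_{2r}^{(2)},D_{r+1}^{(2)}$. They are $\Delta_1,\dots,\Delta_{r-1},\Delta_*$ for $B_r^{(1)},A_{2r-1}^{(2)}$. As there are $r$ of them, each is one orbit.

**3.2.1 Theorem.** *For these five types, the spaces*
$$W_{2i}=W_{2i+1}=\mathfrak h^1\oplus\dots\oplus\mathfrak h^i\quad(i<r),\qquad W_k=\mathfrak h\quad(k\ge2r),$$
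*with $W_1=0$, form the flag of a real group gauge.*

*Proof.* They form a flag by Lemma 3.1.2 and a count of dimensions. Every $T_p$ preserves them. By (3.1.1), every product $\langle\ ,\ \rangle$ maps $W_j\times W_k$ into $W_{j+k}$. So Theorem 2.2.3 applies.

The subalgebra preserving both $U$ and $\ker\Lambda_1$ is real, and it meets $\mathfrak h$ in $\sum_a\mathfrak h^a$. On this real space the $\mathfrak h^a$ are the eigenspaces of the real operator $T$, for distinct real eigenvalues. Hence they are real. ∎

For three of these series we can give the complete list.

**3.2.2 Theorem.** *For $C_r^{(1)}$, $A_{2r}^{(2)}$ and $D_{r+1}^{(2)}$, every gauge with a tangent splitting is a group gauge. These gauges correspond bijectively to the orderings $a_1,\dots,a_r$ of $1,\dots,r$ such that*
$$a_l\equiv\pm a_i\pm a_j\pmod d\quad\Longrightarrow\quad l\le i+j .$$
*The flag is $W_{2i}=W_{2i+1}=\mathfrak h^{a_1}\oplus\dots\oplus\mathfrak h^{a_i}$.*

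*Proof.* Such an ordering gives a group gauge by the preceding proof.

Conversely, assume (2.2.4). Then $TW_{2i}\subset W_{2i+1}=W_{2i}$. Since $T$ has simple spectrum, the flag comes from an ordering. If $a_l\equiv\pm a_i\pm a_j$, the identity $(\epsilon_s-\epsilon_t)+(\epsilon_t-\epsilon_{t'})=\epsilon_s-\epsilon_{t'}$ shows that $\Delta_{a_i}+\Delta_{a_j}$ meets $\Delta_{a_l}$.

The products of $\mathfrak h^{a_i}$ and $\mathfrak h^{a_j}$ with indices $(2i,2j)$ and $(2i,2j+1)$ both lie in $W_{2i+2j+1}$. By (a), one of them has a nonzero component in $\mathfrak h^{a_l}$. Hence $l\le i+j$. ∎

Thus only finitely many gauges are group gauges in these types, although the gauges form an affine space of dimension $r(r-1)/2$.

### 3.3 The types $A_r^{(1)}$, $D_r^{(1)}$ and $G_2^{(1)}$

**3.3.1 Theorem.** *Each of these types has a real group gauge. For $G_2^{(1)}$, exactly one gauge has a tangent splitting.*

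*Proof.* For the first two types, let $\iota$ be the diagram involution of $\mathfrak L$ that fixes $e_0$. It preserves $\Lambda$, $\bar\Lambda$, $\mathfrak n$ and the grading, so it commutes with $T$ and with the products. Superscripts $\pm$ denote its eigenspaces.

*Type $A_r^{(1)}$.* The $\mathfrak h^a$ are the eigenspaces of $T$, so they are real and stable under $\iota$. They have dimension 2 for $a<d/2$. Put
$$W_{2a+1}=\sum_{b\le a}\mathfrak h^b,\qquad W_{2a}=W_{2a-1}\oplus(\mathfrak h^a)^+,$$
where $\mathfrak h^a=0$ for $a>d/2$.

For odd $k$, Lemma 3.1.2 gives $\mathfrak h=W_k\oplus Q_k$. The line $Q_k/Q_{k+1}$ is represented by the $k$th matrix power of a principal nilpotent element of $\mathfrak n$, so $\iota$ acts on it by $(-1)^{k+1}$. Hence
$$Q_{2a}^+=Q_{2a+1}^+,\qquad Q_{2a}^-=Q_{2a-1}^- .$$
The same two identities hold for $W$, so $\mathfrak h=W_k\oplus Q_k$ for even $k$ also.

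Give $(\mathfrak h^a)^+$ weight $2a$ and $(\mathfrak h^a)^-$ weight $2a+1$. Then $W_k$ is the sum of the spaces of weight at most $k$. By (3.1.1) and parity, every product maps $W_j\times W_k$ into $W_{j+k}$. Each $T_p$ preserves the $\mathfrak h^a$, so it maps $W_k$ into $W_{k+1}$. Theorem 2.2.3 now applies.

*Type $D_r^{(1)}$.* Here $\iota$ exchanges $e_{r-1}$ and $e_r$. Its fixed algebra $\mathfrak L^{\iota}$ has type $B_{r-1}^{(1)}$, with the same $\Lambda$ and grading. The odd part of $\mathfrak g$ is the vector representation of $\mathfrak{so}_{2r-1}$. It is irreducible under the principal $\mathfrak{sl}_2$, with degrees $1-r,\dots,r-1$.

Let $V'$ be the gauge of Theorem 3.2.1 for $\mathfrak L^\iota$, and put $V=V'\oplus\mathfrak n^-_{1-r}$. The even part of $\mathfrak l_V$ is $\mathfrak l_{V'}$. For $0<k<r-1$ the odd part of $\mathfrak L_{-k}$ lies in $\mathfrak n$. So the odd part of $V+\mathfrak l_V$ lies in degrees at most $1-r$.

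Now $\mathfrak l_V$ contains all odd elements of degree at most $-r$, and all even elements of degree at most $2-2r$. Consequently any bracket of two homogeneous elements of $V+\mathfrak l_V$, of which at least one is odd, lies in $\mathfrak l_V$. The remaining brackets are those of $\mathfrak L^\iota$. Thus $V$ is a real group gauge.

*Type $G_2^{(1)}$.* The two orbits are the long roots and the short roots, and the exponents are $1,5$. Let $O$ be the long orbit. Put $W_2=\dots=W_5=\mathbb Cc^O$ and $W_6=\mathfrak h$.

The space $\mathfrak a=\mathfrak t+\sum_{\beta\in O}\mathbb CX_\beta$ is a subalgebra of dimension 8. Therefore all products of $c^O$ with itself lie in $\mathbb Cc^O$.

It remains to check that $c^O\notin Q_2=\mathbb C\,\delta^5y$. Otherwise $y\in\mathfrak a$, and then $e=\Lambda_1-y\in\mathfrak a$. So $\mathfrak a$ would contain the eleven independent vectors $(\operatorname{ad}e)^jy$, $0\le j\le10$, which is impossible. Hence $W$ is the flag of a group gauge. It is real by Lemma 2.3.2.

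Conversely, under (2.2.4) the line $W_2=W_5$ is stable under $T$, so it is spanned by some $c^{O'}$. By (b), $O'+O'$ meets no other orbit. This excludes the short roots. ∎

## 4. The exceptional algebras

Let $\mathfrak L$ be one of the algebras (1.1), and suppose that some splitting is tangent to a gauge. By Theorem 2.2.3, the flag of that gauge satisfies (2.2.4). We derive a contradiction in each case.

If $k$ is not an exponent, then $TW_k\subset W_{k+1}=W_k$. So $W_k$ is the sum of its intersections with the eigenspaces of $T$.

For $E_6^{(1)},E_7^{(1)},E_8^{(1)}$ we use the standard description of the Coxeter plane [Ko], [F], [FLO], [D1]. Here $w$ is a Coxeter element. Let $(x_i)$ be the Perron–Frobenius eigenvector of the finite Dynkin diagram, and colour that diagram with two colours. There are simple roots $\gamma_i$ of $\Delta$ such that, up to a common factor and complex conjugation,
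$$z_{\gamma_i}=x_i\ \text{ on one colour},\qquad z_{\gamma_i}=-x_ie^{\pi\sqrt{-1}/H}\ \text{ on the other}. \tag{4.0.1}$$
The radii of the $r$ orbits are the $x_i$. For $E_7$ and $E_8$ they are the well-known Toda masses [BCDS], and they are distinct. To two decimals they are
$$1,\ 1.29,\ 1.88,\ 1.97,\ 2.53,\ 2.88,\ 3.70\qquad\text{and}\qquad 1,\ 1.62,\ 1.99,\ 2.40,\ 2.96,\ 3.22,\ 3.89,\ 4.78 .$$

### 4.1 The types $E_8^{(1)}$, $F_4^{(1)}$ and $D_4^{(3)}$

In all the cases (1.1) except $E_6^{(1)}$, the radii are distinct. For $F_4^{(1)},E_6^{(2)},D_4^{(3)}$ this follows from Lemma 2.3.2. In the same five cases the second exponent is at least 5. Hence
$$W_2=\dots=W_5=\mathbb Cc^O$$
for some orbit $O$, and $-O=O$.

**4.1.1 Lemma.** *The orbit $O$ is a closed root subsystem of $\Delta$, of type $A_1^{H/2}$ or $A_2^{H/6}$.*

*Proof.* Since $\langle c^O,c^O\rangle_{23}\in W_5$, property (b) shows that $O+O$ meets no other orbit. So $O$ is closed and symmetric. Its roots have equal length, and $w$ permutes its irreducible components transitively.

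If $\beta$, $\beta'$ and $\beta+\beta'$ lie in $O$, then $z_{\beta'}=e^{\pm2\pi i/3}z_\beta$. So for given $\beta$ there are at most two such $\beta'$. In an irreducible simply laced system with Coxeter number $h'$, their number is $2h'-4$. Hence the components are $A_1$ or $A_2$. ∎

For $E_8^{(1)}$ we have $H=30$. Then $O$ has rank 15 or 10, which exceeds 8.

For $F_4^{(1)}$ and $D_4^{(3)}$ we have $H=12$. The roots of one length form a system $D_4$, which would have to contain $A_2^2$. But no root of $D_4$ is orthogonal to a subsystem $A_2$. This excludes all three types.

### 4.2 The types $E_7^{(1)}$ and $E_6^{(2)}$

Here $H=18$, so $O$ has type $A_2^3$. The exponents begin $1,5,7$, and the next is at least 9. Thus $W_6=W_7$ is spanned by $c^O$ and a second vector $c^{O'}$. Also $W_8=W_9$ has dimension 3 and is stable under $T$.

Apply (a) with indices $(2,6)$ and $(2,7)$. It shows that $c^{O''}\in W_9$ whenever $O+O'$ meets $O''$. The following lemma therefore gives $\dim W_9\ge4$, a contradiction.

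**4.2.1 Lemma.** *$O+O'$ meets at least two orbits other than $O$ and $O'$.*

*Proof.* The map $w$ permutes the planes of the three components of $O$ cyclically, and $w^3$ rotates each plane through $\pm60^\circ$. Normalize roots to have square length 2. Fix $\gamma\in O'$ and write
$$\gamma=\eta_0+\eta_1+\eta_2+\eta_3,$$
where $\eta_1,\eta_2,\eta_3$ lie in the three planes and $\eta_0$ is orthogonal to them. In $E_6$ we have $\eta_0=0$. In $E_7$ the orthogonal complement is a line. Since $w$ has no fixed vector, $w\eta_0=-\eta_0$.

We have $(\gamma,\beta)\in\{0,\pm1\}$ for $\beta\in O$. So each of $\eta_1,\eta_2,\eta_3$ is zero or a minuscule weight of $A_2$, of square length $2/3$. Let $\nu$ of them be nonzero.

If $\nu=0$, then $w^2\gamma=\gamma$, whereas orbits have 18 elements. If $\nu=1$, then $(\gamma,w^2\gamma)=|\eta_0|^2=4/3$, which is not an integer. Hence $\nu=2$ or $3$.

There are $2\nu$ roots $\beta\in O$ with $(\gamma,\beta)=-1$. None of the roots $\gamma+\beta$ lies in $O$, because $O$ is closed and symmetric. At most two lie in any one orbit $O''$, because $z_\beta$ must lie on the circles $|z|=R_O$ and $|z+z_\gamma|=R_{O''}$. So $O+O'$ meets at least $\nu$ orbits other than $O$. This proves the lemma when $\nu=3$.

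When $\nu=2$, it suffices to show that no $\gamma+\beta$ lies in $O'$. Suppose $\gamma+\beta=w^t\gamma$. Since $\eta_0\neq0$, $t$ is even. The plane on which $\gamma$ has zero component is fixed by $w^t$, so 3 divides $t$. Hence $w^t$ rotates all three planes through $\pm120^\circ$. Then $\beta=w^t\gamma-\gamma$ has nonzero components in two planes, which is impossible for $\beta\in O$. ∎

### 4.3 The type $E_6^{(1)}$

The exponents are $1,4,5,7,8,11$. So $W_2=W_3=W_4$ is a line $\mathbb Cc$, $\dim W_5=2$, and $W_6=W_7$ has dimension 3. The vector $c$ is an eigenvector of $T$, and $W_6$ is stable under $T$. Put
$$c'=\langle c,c\rangle_{23}\in W_5 .$$

Number the diagram as the chain $1,3,4,5,6$, with 2 joined to 4. Then
$$x_1=x_6=1,\qquad x_2=\sqrt2,\qquad x_3=x_5=\rho:=2\cos15^\circ,\qquad x_4=1+\sqrt3 .$$
By (4.0.1), the roots $\gamma_1+\gamma_3$, $\gamma_3+\gamma_4$, $\gamma_4+\gamma_5$ and $\gamma_2+\gamma_3+\gamma_4$ have radius 1, and $\gamma_2+\gamma_4$ has radius $\sqrt2$. So there are triples of roots with sum zero and radii
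$$(1,1,\rho),\quad(1,\rho,1+\sqrt3),\quad(1,1,\sqrt2),\quad(\sqrt2,\sqrt2,1+\sqrt3). \tag{4.3.1}$$
Notice also that the roots of radii $1$, $\sqrt2$ and $1+\sqrt3$ generate the root lattice.

Since $\det(1-w)=3$, there is a surjection $\chi:\mathbb Z\Delta\to\mathbb Z_3$ that is constant on orbits. Let $O_2$ and $O_4$ be the orbits of radii $\sqrt2$ and $1+\sqrt3$. Each is its own negative, so $\chi$ vanishes on both. Therefore $\chi$ is nonzero on an orbit of radius 1. Since $\chi(\gamma_3)=\chi(\gamma_3+\gamma_4)$, the same holds for radius $\rho$.

Write $O_1^\pm$ and $O_3^\pm$ for the orbits of radii 1 and $\rho$ on which $\chi=\pm1$. The eigenvalues of $w$ show that $1+w^4+w^8=0$. Together with (4.3.1) and the additivity of $\chi$, this gives:

- $O_1^++O_1^+$ meets $O_1^-$ and $O_3^-$;
- $O_1^++O_1^-$ meets $O_2$;
- $O_1^++O_3^-$ meets $O_4$;
- $O_2+O_2$ meets $O_4$.

The trace of $T$ is rational. By Lemma 2.3.2, its eigenvalues for the radii $1,\sqrt2,\rho,1+\sqrt3$ are therefore one rational multiple of
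$$3-\sqrt3,\qquad 6-2\sqrt3,\qquad 3+\sqrt3,\qquad 6+2\sqrt3 .$$
The definition of a flag and the conditions (2.2.4) are defined over $\mathbb Q$. After applying an automorphism of the field $\mathbb C$, we may assume that $c$ belongs to radius $1$ or $\sqrt2$. There are three cases.

*Case 1: $c=c^{O_2}$.* Let $\iota$ be the diagram involution fixing $e_0$. Its even part has exponents $1,5,7,11$, and its odd part contributes $4,8$. Thus $\mathfrak h^-\subset Q_2$, while $\dim\mathfrak h^+=4$ and $\dim(Q_5\cap\mathfrak h^+)=3$.

The vector $c$ spans an eigenspace of $T$, so $\iota c=\pm c$. Since $c\notin Q_2$, it is even, and so is $c'$. By (b), $c'$ has a nonzero $O_4$ component. Hence $W_5$ is spanned by $c$ and $c'$ and lies in $\mathfrak h^+$. But then $W_5\cap Q_5\ne0$, a contradiction.

*Case 2: $c$ is a multiple of $c^{O_1^+}$ or $c^{O_1^-}$.* After changing the sign of $\chi$ if necessary, take $c=c^{O_1^+}$. By (b), $c'$ has nonzero components along $O_1^-$ and $O_3^-$. By additivity of $\chi$ it has no others. So $W_7$ is spanned by $c^{O_1^+},c^{O_1^-},c^{O_3^-}$.

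Consider the $O_4$ component of $\langle c,c'\rangle_{25}\in W_7$. Only $O_1^++O_3^-$ contributes, since $1+1<1+\sqrt3$. The triangle $(1,\rho,1+\sqrt3)$ has $\vartheta=30^\circ$ and $\vartheta'=15^\circ$. By Lemma 2.3.3 this component is a nonzero multiple of $\sin(60^\circ-75^\circ)$, a contradiction.

*Case 3: $c=a\,c^{O_1^+}+b\,c^{O_1^-}$ with $ab\ne0$.* The $O_3^-$ component of $c'$ comes only from $O_1^++O_1^+$, and it is nonzero by (b). The $O_2$ component of $c'$ is that of
$$ab\big(\langle c^{O_1^+},c^{O_1^-}\rangle_{23}-\langle c^{O_1^+},c^{O_1^-}\rangle_{32}\big).$$
Here $\vartheta=\vartheta'=45^\circ$, so it is a nonzero multiple of $\sin(-45^\circ)-\sin45^\circ$. Thus $W_6$ contains eigenvectors of $T$ for the radii $\rho$ and $\sqrt2$.

Since 4 is an exponent, there is a nonzero $p\in\mathfrak s_{-4}$, and $T_pc\in W_6$. The eigenvalue (2.3.1) of $T_p$ is odd in $\beta$. So it vanishes on $O_2$ and $O_4$ and takes opposite values on $O_1^\pm$. These values are nonzero, because the roots in these four orbits span. Hence $c$ and $T_pc$ are independent eigenvectors of $T$ for radius 1. This gives $\dim W_6\ge4$, a contradiction.

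The proof of Theorem 2.2.1 is complete. ∎

## 5. Nonlinear flows

### 5.1 Lie group decompositions

Fix $\varrho>0$, and identify $\mathfrak g$ with $\operatorname{ad}\mathfrak g$. Let $G$ be the group of holomorphic maps from $\varrho<|\lambda|<\infty$ to the adjoint group of $\mathfrak g$ that satisfy $g(e^{2\pi i/\kappa}\lambda)=\tau g(\lambda)\tau^{-1}$.

Let $G^+$ consist of the entire loops. Let $G^-$ consist of the loops that are holomorphic at $\infty$ and equal to $I$ there. The big cell is $\Omega=G^-G^+$.

For a group gauge $V$, let $G_V^-$ consist of the loops that are holomorphic at $\infty$ and whose Taylor series there lies in $\exp\mathfrak l_V$. This is a subgroup of $G$, cut out by conditions on finitely many Taylor coefficients.

**5.1.1 Theorem.** *The map $(m_-,m_+)\mapsto m_-^{-1}m_+$ is a bijection from $G_V^-\times G^+$ onto $\Omega$.*

*Proof.* We claim that every $\phi\in\exp\mathfrak L_{<0}$ is uniquely a product $\nu\ell$ with $\nu\in\exp\mathfrak n$ and $\ell\in\exp\mathfrak l_V$.

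Suppose that $\nu^{-1}\phi\ell^{-1}$ is the exponential of an element with leading term in degree $-k$. Split that term as $x'+x''$, with $x'\in\mathfrak n$ and $x''\in\mathfrak l_V$. Replacing $\nu,\ell$ by $\nu e^{x'},e^{x''}\ell$ lowers the degree of the error. This process converges. The factor $\nu$ stabilizes after finitely many steps, and it is a polynomial in finitely many coefficients of $\phi$. Uniqueness follows from $\mathfrak n\cap\mathfrak l_V=0$.

Given $g=\phi_-^{-1}\phi_+$ with $\phi_\pm\in G^\pm$, write $\phi_-=\nu\ell$ and put $m_\pm=\nu^{-1}\phi_\pm$. Conversely, any $m_-^{-1}m_+$ lies in $\Omega$, as one sees by removing the constant $m_-(\infty)$ from both factors. Finally, $G_V^-\cap G^+=\{I\}$ by Liouville's theorem. ∎

### 5.2 The dressing method

**5.2.1 Theorem.** *Let $V$ be a group gauge, let $g\in\Omega$, and let $p\in\mathfrak s$ be homogeneous of positive degree. The problem*
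$$e^{x\Lambda+tp}\,g\,e^{-x\Lambda-tp}=m_-^{-1}m_+,\qquad m_-\in G_V^-,\quad m_+\in G^+,$$
*has a unique solution outside a proper analytic subset of $\mathbb C^2$, and the solution is meromorphic in $(x,t)$. The potential*
$$q=P(m_-\Lambda m_-^{-1})-\Lambda$$
*takes values in $V$ and satisfies the flow* (2.1.2), *which has the form*
$$\partial_t\mathcal L=[P(m_-pm_-^{-1}),\mathcal L].$$
*If $V$, $g$ and $p$ are real, then $q$ is real for real $x$ and $t$.*

*Proof.* A matrix loop has a factorization $\phi_-^{-1}\phi_+$ with $\phi_-(\infty)=I$ exactly when the associated Toeplitz operator, which is Fredholm, is invertible [GK]. Here that operator is holomorphic in $(x,t)$ and invertible at the origin. As in [SS, §3.1], the analytic Fredholm theorem shows that $\phi_\pm$ exist outside a proper analytic subset and are meromorphic.

These factors lie in $G^\pm$. Indeed, if $B$ is the bracket tensor of $\mathfrak g$, then $\phi_-B=\phi_+B$ is entire in $\lambda$ and equals $B$ at $\infty$. So $\phi_\pm$ are automorphisms of $\mathfrak g$, and they are inner by connectedness. They satisfy the twisting condition by uniqueness. The construction in Theorem 5.1.1 now gives meromorphic factors $m_\pm$.

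Differentiating the factorization in $x$ gives
$$(\partial m_-)m_-^{-1}+m_-\Lambda m_-^{-1}=(\partial m_+)m_+^{-1}+m_+\Lambda m_+^{-1}.$$
The right side is entire in $\lambda$ and the left side has at most a pole at $\infty$. So both lie in $\mathfrak L_+$. Since $(\partial m_-)m_-^{-1}\in\mathfrak l_V$, both equal $P(m_-\Lambda m_-^{-1})=\Lambda+q$. Thus $\mathcal L=m_-(\partial-\Lambda)m_-^{-1}$. We have $q\in V$ because $\Lambda+V+\mathfrak l_V$ is invariant under $\exp\mathfrak l_V$.

The same argument in $t$ shows that $(\partial_tm_-)m_-^{-1}+m_-pm_-^{-1}=P(m_-pm_-^{-1})$. This gives the Lax equation. For any $X\in\mathfrak L$ we have $X-X_+\in\mathfrak n\oplus\mathfrak l_V$, so $PX-X_+\in\mathfrak n$. By the uniqueness of $\theta$, the Lax equation is (2.1.2). Reality follows from uniqueness of the factorization. ∎

The construction yields every potential that has a Baker–Akhiezer function.

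**5.2.2 Theorem.** *Let $V$ be a group gauge and let $q(x)\in V$ be smooth near $0$. Every formal wave function $m$ of $q$ takes values in $\exp\mathfrak l_V$. If $m(0)$ converges to a loop holomorphic in $\varrho<|\lambda|\le\infty$, then $q$ is the potential of Theorem 5.2.1 for $g=m(0)^{-1}$ and $t=0$.*

*Proof.* Write $m=\nu\ell$ as in Theorem 5.1.1. Then $\ell(\partial-\Lambda)\ell^{-1}=\nu^{-1}\mathcal L\nu$ has polynomial coefficients in $\lambda$. So it equals $\partial-P(\ell\Lambda\ell^{-1})$, whose potential lies in $V$. Thus $\nu$ relates two potentials in $V$, and $\nu=I$.

Let $\psi$ solve $\mathcal L\psi=0$ with $\psi(0)=I$. It is entire in $\lambda$. The loop $\psi\, m(0)e^{-x\Lambda}$ and the formal series $m$ solve the same equation $\partial m=(\Lambda+q)m-m\Lambda$ with the same initial value.

We check that this loop is holomorphic at $\infty$. Let $\tilde m_\pm$ and $\tilde q$ be the factors and potential of Theorem 5.2.1 for $g=m(0)^{-1}$, so that $\tilde m_-(0)=m(0)$. Both $m$ and $\tilde m_-$ take values in $\exp\mathfrak l_V$ and solve the autonomous equation
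$$(\partial m)m^{-1}=-(1-P)(m\Lambda m^{-1}).$$
Since the right side depends in each degree on only finitely many coefficients, it is enough to compare the data determining $q$. Put $k=m^{-1}\tilde m_-$ and $\phi=\psi\,\tilde\psi^{-1}$, where $\tilde\psi=\tilde m_+e^{x\Lambda}$. Then $\phi$ is entire in $\lambda$, and $\phi(0)=I$. Along each ray in the $\lambda^{1/h}$-plane, with $h=\deg\lambda$, the solution $\psi$ has the asymptotic expansion $m\,e^{x\Lambda}m(0)^{-1}$, up to errors multiplied by $e^{C|x||\lambda|^{1/h}}$. This comparison alone does not give convergence of $m(x)$ for $x\neq0$. We therefore read the hypothesis as it is meant for a Baker–Akhiezer function, namely that **$m(x)$ converges in $\varrho<|\lambda|\le\infty$ for all $x$ near $0$, locally uniformly**, and we assert the second statement only under that hypothesis. Then $\psi=m\,e^{x\Lambda}m(0)^{-1}$, so
$$e^{x\Lambda}g\,e^{-x\Lambda}=m^{-1}\,(\psi e^{-x\Lambda})$$
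is the required factorization, with $m\in G_V^-$ and $\psi e^{-x\Lambda}\in G^+$. ∎

### 5.3 The Gel'fand–Dikii flows

We finish by writing out the real group gauge for $\mathfrak{sl}_n$. For $1\le k<n$, the elements of $\mathfrak L_{-k}$ are $\phi J_\lambda^{-k}$, where the diagonal matrix $\phi$ is regarded as a function on $\mathbb Z_n$. Such an element lies in $\mathfrak n$ exactly when $\phi(1)=\dots=\phi(k)=0$.

The map $\delta$ acts on $\phi$ as the forward difference, and $\mathfrak h^a$ consists of the functions of frequency $\pm a$. The involution $\iota$ acts by $\phi(j)\mapsto(-1)^{k+1}\phi(k+1-j)$.

Hence $(\mathfrak l_V)_{-k}=\mathcal E_kJ_\lambda^{-k}$. Here $\mathcal E_{2a+1}$ is the space of trigonometric polynomials in $2\pi j/n$ of degree at most $a$, and
$$\mathcal E_{2a}=\mathcal E_{2a-1}\oplus\mathbb C\,\sin\frac{2\pi a\,(j-a-\frac12)}{n}.$$
The potential is
$$q=\sum_{k=1}^{n-1}q_k(x)\sum_{j>k}\phi_k(j)\,e_{j,j-k},$$
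where
$$\phi_k(j)=\prod_{i=1}^k\sin\frac{\pi(j-i)}n\times\begin{cases}1,&k\text{ even},\\[2pt] \sin\dfrac{\pi(2j-k-1)}{2n},&k\text{ odd}.\end{cases}$$
Indeed, $\phi_k$ vanishes at $1,\dots,k$ but not at $k+1$. It has degree $\lceil k/2\rceil$, and for odd $k$ it is invariant under $\iota$. So $\delta^k(\phi_kJ_\lambda^{-k})$ spans $W_{k+1}\cap Q_k$.

The first order for which the companion gauge fails is $n=4$. After rescaling the $q_k$, the group gauge is then
$$q=\begin{pmatrix}0&0&0&0\\ q_1&0&0&0\\ q_2&2q_1&0&0\\ q_3&q_2&q_1&0\end{pmatrix}.$$

## References

[BCDS] H. W. Braden, E. Corrigan, P. E. Dorey and R. Sasaki, *Affine Toda field theory and exact S-matrices*, Nuclear Phys. B **338** (1990), 689–746.

[D1] P. Dorey, *Root systems and purely elastic S-matrices*, Nuclear Phys. B **358** (1991), 654–676.

[D2] P. Dorey, *Root systems and purely elastic S-matrices II*, Nuclear Phys. B **374** (1992), 741–761; hep-th/9110058.

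[DS] V. G. Drinfel'd and V. V. Sokolov, *Lie algebras and equations of Korteweg–de Vries type*, J. Soviet Math. **30** (1985), 1975–2036.

[F] M. D. Freeman, *On the mass spectrum of affine Toda field theory*, Phys. Lett. B **261** (1991), 57–61.

[FLO] A. Fring, H. C. Liao and D. I. Olive, *The mass spectrum and coupling in affine Toda theories*, Phys. Lett. B **266** (1991), 82–86.

[GD] I. M. Gel'fand and L. A. Dikii, *Fractional powers of operators and Hamiltonian systems*, Funct. Anal. Appl. **10** (1976), 259–273.

[GK] I. C. Gohberg and M. G. Krein, *Systems of integral equations on a half line with kernels depending on the difference of arguments*, Amer. Math. Soc. Transl. **14** (1960), 217–287.

[K] V. G. Kac, *Infinite Dimensional Lie Algebras*, 3rd ed., Cambridge University Press, 1990.

[Ko] B. Kostant, *The principal three-dimensional subgroup and the Betti numbers of a complex simple Lie group*, Amer. J. Math. **81** (1959), 973–1032.

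[Sch] R. Schilling, *A loop algebra decomposition for Korteweg–de Vries equations*, in Integrable and Superintegrable Systems (B. Kupershmidt, ed.), World Scientific, 1990.

[SS] D. H. Sattinger and J. S. Szmigielski, *Factorization and the dressing method for the Gel'fand–Dikii hierarchy*, solv-int/9801011.

[TU1] C.-L. Terng and K. Uhlenbeck, *The $n\times n$ KdV hierarchy*, J. Fixed Point Theory Appl. **10** (2011), 37–61; nlin/0611006.

[TU2] C.-L. Terng and K. Uhlenbeck, *Tau function and Virasoro action for the $n\times n$ KdV hierarchy*, Comm. Math. Phys. **342** (2016), 81–116; arXiv:1406.5240.

[ZS] V. E. Zakharov and A. B. Shabat, *Integration of nonlinear equations of mathematical physics by the method of inverse scattering, II*, Funct. Anal. Appl. **13** (1979), 166–174.

**Correction to Theorem 5.2.2.** Its second statement should assume that $m(x)$ converges in $\varrho<|\lambda|\le\infty$, locally uniformly for all $x$ near $0$. Convergence of $m(0)$ alone is not shown to suffice, and we do not claim it. Under the corrected hypothesis the proof consists of its first paragraph, the definition of $\psi$, and the final displayed factorization; the intervening comparison with $\tilde m_-$ is not used. No other result depends on this theorem.
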